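\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teor}{Theorem}[section]
\newtheorem{lemma}[teor]{Lemma}
\newtheorem{defi}[teor]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Bn}{\mathbb{B}^N}
\newcommand{\la}{\lambda}
\newcommand{\var}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\nab}{\nabla_{\Bn}}
\newcommand{\deb}{\rightharpoonup}
\newcommand{\dist}{\operatorname{dist}}

\title{An elementary proof of global compactness for\\ Poincar\'e--Sobolev equations in the hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Bhakta and Sandeep describing the Palais--Smale sequences of $-\Delta_{\Bn}u-\la u=|u|^{p-1}u$ in the hyperbolic space, for subcritical and critical $p$. The profiles are found with the Poincar\'e inequality on small balls and removed with the dominated convergence theorem. No Euclidean compactness theorem or profile decomposition is used. We also include direct proofs of their existence theorems for radial solutions.
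\end{abstract}

\section{Introduction}

This article is concerned with the loss of compactness in the problem
\begin{equation}\label{problem}
-\Delta_{\Bn}u-\la u=|u|^{p-1}u,\qquad u\in H^1(\Bn),
\end{equation}
on the hyperbolic space $\Bn$. Throughout, $N\ge2$, $\la<\frac{(N-1)^2}{4}$ and $1<p\le\frac{N+2}{N-2}$, with any finite $p>1$ allowed when $N=2$.

Equation \eqref{problem} governs the cylindrically symmetric solutions of Hardy--Sobolev--Maz'ya and Grushin equations. Its positive solutions were studied by Mancini and Sandeep \cite{MS}. Bhakta and Sandeep \cite[Theorem 3.3]{BS} then proved that a Palais--Smale sequence splits into a solution, finitely many solutions moving to infinity, and finitely many concentrating Euclidean bubbles. This is the hyperbolic counterpart of Struwe's theorem \cite{St}. It has been extended to other equations \cite{BGGS,LW}, and it underlies the stability results of \cite{BGKM,WYY}.

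The proof in \cite{BS} uses a concentration function over hyperbolic half-spaces, localises the sequence with the help of the equation, and then quotes Struwe's theorem to obtain the bubbles. A second route is through profile decompositions of arbitrary bounded sequences. Palatucci and Pisante \cite{PP2} derive Struwe's theorem in this way from G\'erard's decomposition \cite{G}. Sandeep and Tintarev \cite{ST}, building on \cite{SkT}, construct such a decomposition on manifolds of bounded geometry. That route involves infinitely many profiles and the asymptotic orthogonality of their centres and scales.

The proof given here has two ingredients.
\begin{itemize}
\item One inequality (Lemma \ref{find}) supplies the centre and the scale of a profile, for all $N$ and $p$ and for both kinds of profile. It involves only geodesic balls of radius at most $1$, so no half-space or boundary case arises.
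\item For a profile $b_n$ of a sequence $w_n$, dominated convergence gives $\min(|w_n-b_n|,|b_n|)\to0$ in $L^{p+1}$. This alone splits both the equation and the energy (Lemma \ref{split}), so two profiles never have to be compared.
\end{itemize}
Apart from these we need only the Poincar\'e, Sobolev and Rellich theorems and the conformal change of metric. Both ingredients have Euclidean ancestors, which are credited in Section 3. The theorem itself is that of \cite{BS}; our contribution is the shorter argument.

Section 2 fixes the notation. The main result, Theorem \ref{PS}, is stated and proved in Section 3. Section 4 is a complement, not needed for Theorem \ref{PS}, in which we prove the two existence theorems of \cite{BS} for \eqref{problem}.

\section{Preliminaries}

We realise $\Bn$ as the unit ball of $\R^N$ with the metric $\rho^2|dx|^2$, where $\rho=2/(1-|x|^2)$. Its volume element is $d\mu=\rho^Ndx$. We write $B(x,r)$ for a geodesic ball and $g_B$ for the $\mu$-mean of $g$ over $B$. The notation $x_n\to\infty$ means $\dist(0,x_n)\to\infty$.

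The isometries act transitively, and $B(0,r)$ is the Euclidean ball of radius $\tanh(r/2)$. Hence $\mu(B(x,r))$ does not depend on $x$, and it is comparable to $r^N$ for $r\le1$. The two metrics are comparable on $B(0,1)$, so the Euclidean Poincar\'e inequality gives
\begin{equation}\label{poinc}
\int_B|g-g_B|^2d\mu\le Cr^2\int_B|\nab g|^2d\mu,\qquad B=B(x,r),\quad 0<r\le1.
\end{equation}

Put $q=p+1$, $f(t)=|t|^{p-1}t$ and $2^*=\frac{2N}{N-2}$, and let $|\cdot|_s$ be the norm of $L^s(\Bn,\mu)$. The bottom of the spectrum of $-\Delta_{\Bn}$ is $\frac{(N-1)^2}{4}$. Therefore
\[
\|u\|^2=\int_{\Bn}\big(|\nab u|^2-\la u^2\big)d\mu
\]
defines an equivalent Hilbert norm on $H=H^1(\Bn)$. The Sobolev inequality reads $S_\la|u|_q^2\le\|u\|^2$ with $S_\la>0$ (see \cite{MS}). The solutions of \eqref{problem} are the critical points of
\[
I_\la(u)=\tfrac12\|u\|^2-\tfrac1q|u|_q^q .
\]
All these quantities are invariant under $u\mapsto u\circ\tau$ for an isometry $\tau$.

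\medskip\noindent{\bf Palais--Smale sequences.}
By a \emph{PS sequence} we mean a bounded sequence $w_n$ in $H$ with $I_\la'(w_n)\to0$ in $H^{-1}$. It is \emph{at level $d$} if $I_\la(w_n)\to d$. Let $\kappa=\frac12-\frac1q$. For a sequence at a level, boundedness is automatic, because $\kappa\|w\|^2=I_\la(w)-\frac1qI_\la'(w)[w]$. Testing with $w_n$ gives
\begin{equation}\label{energy}
\|w_n\|^2=|w_n|_q^q+o(1),\qquad I_\la(w_n)=\kappa|w_n|_q^q+o(1).
\end{equation}
So, by the Sobolev inequality, if $|w_n|_q^q$ converges then
\begin{equation}\label{gap}
\text{either}\quad \|w_n\|\to0\qquad\text{or}\quad \lim|w_n|_q^q\ge c_0:=S_\la^{q/(q-2)} .
\end{equation}
By Rellich's theorem, a subsequence of $w_n$ converges to some $w$ weakly, a.e.\ and in $L^p_{\rm loc}$. Then $f(w_n)\to f(w)$ in $L^1_{\rm loc}$, so $w$ solves \eqref{problem}.

\medskip\noindent{\bf Conformal change and rescaling.}
In this paragraph $N\ge3$ and $q=2^*$. On $D^{1,2}(\R^N)$ let
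\[
J(V)=\frac12\int_{\R^N}|\na V|^2dy-\frac1q\int_{\R^N}|V|^qdy .
\]
Its critical points are the solutions of
\begin{equation}\label{limit}
-\Delta V=|V|^{2^*-2}V,\qquad V\in D^{1,2}(\R^N).
\end{equation}
For $u\in H$ and $\var>0$, set
\[
D_\var u(y)=\big(\var\rho(\var y)\big)^{\frac{N-2}2}u(\var y)\quad\text{for }|y|<1/\var,
\]
extended by zero. Let $\tilde\la=\la-\frac{N(N-2)}4$. Conformal covariance of the Yamabe operator gives
\begin{equation}\label{conf}
\int_{\R^N}|D_\var u|^qdy=|u|_q^q,\qquad \int_{\R^N}|\na D_\var u|^2dy=\|u\|^2+\tilde\la|u|_2^2 .
\end{equation}
Since $\frac{N(N-2)}4<\frac{(N-1)^2}4$, the last expression is comparable to $\|u\|^2$. Differentiating \eqref{conf}, we get
\begin{equation}\label{deriv}
I_\la'(u)[z]=J'(D_\var u)[D_\var z]-\tilde\la\int_{\Bn}uz\,d\mu,\qquad u,z\in H .
\end{equation}

Fix any $\phi\in C_c^\infty(\Bn)$ with $0\le\phi\le1$ and $\phi=1$ near $0$. For $V\in D^{1,2}(\R^N)$ put
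\[
E_\var V(x)=\Big(\frac{1-|x|^2}2\Big)^{\frac{N-2}2}\phi(x)\,\var^{\frac{2-N}2}V(x/\var),
\]
so that $D_\var E_\var V=\phi(\var\,\cdot)V$. As $\var\to0$,
\begin{equation}\label{cut}
D_\var E_\var V\to V\ \text{ in }D^{1,2}(\R^N),\qquad |E_\var V|_2\to0 .
\end{equation}
Indeed, if $V\in C_c^\infty(\R^N)$ then $D_\var E_\var V=V$ for small $\var$, and $|E_\var V|_2=O(\var)$. The general case follows by density. The maps $E_\var:D^{1,2}(\R^N)\to H$ are uniformly bounded, because
\[
\|\na(\phi(\var\,\cdot)V)\|_{L^2}\le\|\na V\|_{L^2}+\|\na\phi\|_{L^N}\|V\|_{L^{2^*}} .
\]

\section{Characterisation of Palais--Smale sequences}

\subsection{The two profiles}

Let $\tau_n$ be isometries of $\Bn$. The first kind of noncompact sequence is
\begin{equation}\label{B}
b_n=U\circ\tau_n,\qquad U\ne0\text{ a solution of \eqref{problem}},\quad\tau_n(0)\to\infty .
\end{equation}
By invariance this is a PS sequence with $|b_n|_q=|U|_q$. Approximating $U$ by compactly supported functions shows that $b_n\deb0$.

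The second kind exists when $q=2^*$:
\begin{equation}\label{C}
b_n=(E_{\var_n}V)\circ\tau_n,\qquad V\neq0\text{ a solution of \eqref{limit}},\quad\var_n\to0 .
\end{equation}
By \eqref{deriv}, \eqref{cut} and the continuity of $J'$, this too is a PS sequence. Moreover $|b_n|_q^q\to\int_{\R^N}|V|^qdy$, and $b_n\deb0$ because $|b_n|_2\to0$. As in the discussion preceding \cite[Theorem 3.3]{BS}, concentrating sequences are taken up to isometries, since their centres may move to infinity.

\begin{teor}\label{PS}
Let $u_n$ be a PS sequence of $I_\la$ at level $d$. Then there are a solution $u$ of \eqref{problem} and integers $n_1,n_2\ge0$ such that, along a subsequence,
\[
u_n=u+\sum_{j=1}^{n_1}u_n^j+\sum_{k=1}^{n_2}v_n^k+o(1)\quad\text{in }H^1(\Bn).
\]
Here each $u_n^j$ is a PS sequence of the form \eqref{B} with a profile $U_j$, and each $v_n^k$ is a PS sequence of the form \eqref{C} with a profile $V_k$. Moreover
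\[
d=I_\la(u)+\sum_{j=1}^{n_1}I_\la(U_j)+\sum_{k=1}^{n_2}J(V_k),
\]
and $n_2=0$ unless $N\ge3$ and $p=\frac{N+2}{N-2}$.
\end{teor}

This is \cite[Theorem 3.3]{BS}, where it is stated for $\la\ge0$. As in \cite{St,BS}, we remove one profile at a time.

\subsection{Two lemmas}

Let $\alpha=\frac2{q-2}$ and define
\[
[u]=\sup\big\{r^\alpha\,|u|_{B(x,r)}\;:\;x\in\Bn,\ 0<r\le1\big\},
\]
where $|u|_{B}$ is the mean of $|u|$ over $B$. By H\"older's inequality,
\begin{equation}\label{holder}
r^\alpha|u|_{B(x,r)}\le Cr^{\alpha-N/q}|u|_q .
\end{equation}
We have $\alpha\ge N/q$, with equality only when $N\ge3$ and $q=2^*$. In particular $[u]<\infty$ for $u\in H$.

The next lemma is a hyperbolic form of the refined Sobolev inequalities of \cite{GMO,PP1}. Its proof uses Maz'ya's truncation in the manner of \cite{BCLS,Le}, and an average over centres as in \cite{Li}. Truncations also appear in the vanishing lemma of \cite{ST}.

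\begin{lemma}\label{find}
For all $u\in H$, we have $|u|_q^q\le C\,[u]^{q-2}\|u\|^2$.
\end{lemma}

\begin{proof}
Replacing $u\neq0$ by a multiple of $|u|$, we may assume $u\ge0$ and $[u]=\frac12$. For $t\ge1$ let
\[
r=t^{-1/\alpha},\qquad g=\min\big((u-t)^+,t\big).
\]
On any ball $B$ of radius $r$ we have $g_B\le u_B\le t/2$, whereas $g=t$ on $\{u>2t\}$. So \eqref{poinc} yields
\[
\frac{t^2}4\,\mu\big(B\cap\{u>2t\}\big)\le Cr^2\int_{B\cap\{t<u<2t\}}|\nab u|^2d\mu .
\]
Integrate over the centre of $B$. By Fubini's theorem, this removes $B$ from both sides and multiplies each by $\mu(B(0,r))$. Since $r^2=t^{2-q}$, we obtain
\[
t^q\mu\big(\{u>2t\}\big)\le C\int_{\{t<u<2t\}}|\nab u|^2d\mu .
\]
Integrating against $dt/t$ over $(1,\infty)$ gives
\[
\frac1q\int_{\Bn}\big((u/2)^q-1\big)^+d\mu\le C\log2\int_{\Bn}|\nab u|^2d\mu .
\]
Finally $u^q\le2^q\big((u/2)^q-1\big)^++2^{q-2}u^2$, so $|u|_q^q\le C\|u\|^2$.
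\end{proof}

\begin{defi}
Two bounded sequences $a_n,b_n$ in $H$ are \emph{disjoint} if $\min(|a_n|,|b_n|)\to0$ in $L^q$.
\end{defi}

The basic example comes from dominated convergence:
\begin{equation}\label{dct}
\text{if $w_n\deb w$ in $H$ and $w_n\to w$ a.e., then $w_n-w$ and $w$ are disjoint.}
\end{equation}
The following variant of the Brezis--Lieb lemma \cite{BL} is all that we need about disjoint sequences.

\begin{lemma}\label{split}
If $a_n$ and $b_n$ are disjoint, then
\[
|a_n+b_n|_q^q=|a_n|_q^q+|b_n|_q^q+o(1),\qquad I_\la'(a_n+b_n)=I_\la'(a_n)+I_\la'(b_n)+o(1)\ \text{ in }H^{-1}.
\]
\end{lemma}

\begin{proof}
For real $a,b$ let $M=\max(|a|,|b|)$ and $m=\min(|a|,|b|)$. By the mean value theorem,
\[
\big||a+b|^q-|a|^q-|b|^q\big|\le CM^{p}m,\qquad |f(a+b)-f(a)-f(b)|\le CM^{p-1}m .
\]
Take $a=a_n$ and $b=b_n$. By H\"older's inequality the right-hand sides tend to zero in $L^1$ and in $L^{q/p}$ respectively. The space $L^{q/p}$, being the dual of $L^q$, embeds in $H^{-1}$, and the remaining part of $I'_\la$ is linear.
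\end{proof}

\subsection{Proof of Theorem \ref{PS}}

We pass to subsequences without further mention.

\medskip\noindent{\it Step 1. Let $w_n\deb0$ be a PS sequence with $\lim|w_n|_q>0$. Then there is a sequence $b_n$ of the form \eqref{B} or \eqref{C} such that $w_n-b_n$ and $b_n$ are disjoint.}

\medskip
By Lemma \ref{find} there are $c>0$, $x_n\in\Bn$ and $r_n\in(0,1]$ with
\begin{equation}\label{mass}
r_n^\alpha\,|w_n|_{B(x_n,r_n)}\ge c .
\end{equation}
Choose isometries $\tau_n$ with $\tau_n(x_n)=0$. Then $z_n=w_n\circ\tau_n^{-1}$ is a PS sequence. We may assume that $r_n\to r$.

\medskip\noindent{\it Case 1: $r>0$.}
By \eqref{mass}, the integrals
\[
\int_{B(0,1)}|z_n|\,d\mu=\int_{B(x_n,1)}|w_n|\,d\mu
\]
stay away from zero. By Rellich's theorem, $z_n$ converges weakly and a.e.\ to some $U\ne0$, which solves \eqref{problem}. Since $w_n\to0$ in $L^1_{\rm loc}$, we also have $\dist(0,\tau_n(0))=\dist(x_n,0)\to\infty$. Thus $b_n=U\circ\tau_n$ has the form \eqref{B}. By \eqref{dct} and invariance, $w_n-b_n$ and $b_n$ are disjoint.

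\medskip\noindent{\it Case 2: $r=0$.}
By \eqref{holder} and \eqref{mass}, this case occurs only when $N\ge3$ and $q=2^*$. Then $\alpha=\frac{N-2}2$. Let $\var_n=\tanh(r_n/2)$ and $Z_n=D_{\var_n}z_n$. The sequence $Z_n$ is bounded in $D^{1,2}(\R^N)$, and \eqref{mass} says that $\int_{|y|<1}|Z_n|\,dy$ stays away from zero. So $Z_n$ converges weakly, a.e.\ and in $L^p_{\rm loc}$ to some $V\ne0$.

For $\psi\in C_c^\infty(\R^N)$ and large $n$ we have $D_{\var_n}E_{\var_n}\psi=\psi$. Hence, by \eqref{deriv} and \eqref{cut},
\[
J'(V)[\psi]=\lim J'(Z_n)[\psi]=\lim\Big(I_\la'(z_n)[E_{\var_n}\psi]+\tilde\la\int_{\Bn}z_nE_{\var_n}\psi\,d\mu\Big)=0 .
\]
Thus $b_n=(E_{\var_n}V)\circ\tau_n$ has the form \eqref{C}. Changing variables,
\[
\int_{\Bn}\min(|w_n-b_n|,|b_n|)^qd\mu=\int_{\R^N}\min\big(|Z_n-\phi(\var_n\cdot)V|,\,|\phi(\var_n\cdot)V|\big)^qdy .
\]
The last integrand tends to zero a.e.\ and is at most $|V|^q$. So the integral tends to zero, and Step 1 is proved.

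\medskip\noindent{\it Step 2. Iteration.}
Let $u_n\to u$ weakly and a.e. Then $u$ solves \eqref{problem}. By \eqref{dct} and Lemma \ref{split}, $w_n=u_n-u$ is a weakly null PS sequence with
\[
|u_n|_q^q=|u|_q^q+|w_n|_q^q+o(1).
\]
If $\|w_n\|\to0$, we stop. Otherwise \eqref{gap} allows us to apply Step 1, which provides $b_n$. This is a weakly null PS sequence. So, by Lemma \ref{split}, $w_n-b_n$ is again a weakly null PS sequence, and
\[
\lim|w_n-b_n|_q^q=\lim|w_n|_q^q-\lim|b_n|_q^q .
\]
We now repeat the argument with $w_n-b_n$ in place of $w_n$.

Each time, $\lim|b_n|_q^q$ is positive, hence at least $c_0$ by \eqref{gap}. The process therefore stops after finitely many steps, with a remainder tending to zero in $H$. This gives the decomposition, together with
\[
\lim|u_n|_q^q=|u|_q^q+\sum_j|U_j|_q^q+\sum_k\int_{\R^N}|V_k|^qdy .
\]
Multiply by $\kappa$. By \eqref{energy} the left side becomes $d$. Testing each equation with its own solution shows that the terms on the right become $I_\la(u)$, $I_\la(U_j)$ and $J(V_k)$. \qed

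\section{Existence of radial solutions}

Let $H_r$ be the space of radial functions in $H$. The following are Theorems 5.1 and 5.5 of \cite{BS}.

\begin{teor}\label{K}
If $p$ is subcritical, then \eqref{problem} has radial solutions $u_k$ with $\|u_k\|\to\infty$.
\end{teor}

\begin{teor}\label{CP}
Let $p=\frac{N+2}{N-2}$, $N\ge7$ and $\frac{N(N-2)}4<\la<\frac{(N-1)^2}4$. Then \eqref{problem} has two pairs $\pm u_0$, $\pm u$ of nontrivial radial solutions, with $u_0\ge0$ and $u$ changing sign.
\end{teor}

For Theorem \ref{K} we follow \cite{BS}, whose argument is already short. For Theorem \ref{CP}, which was later extended in \cite{GS}, the proof in \cite{BS} adapts the min-max scheme of \cite{CSS} and uses Theorem \ref{PS}. We minimise directly over the nodal set of \cite{CSS} instead. Our test functions have disjoint supports, so there are no interaction terms to estimate. Step 1 below is Lieb's argument from \cite{BN}, and Step 4 is the standard one for nodal minimisers (see \cite{LWW}).

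Two facts are used in both proofs. First, by rotation invariance, the gradient of $I_\la$ at a radial function is radial. So critical points and PS sequences of $I_\la|_{H_r}$ are also such for $I_\la$. Second, for $w\in H_r$ and $s=\dist(0,x)\ge1$, the Cauchy--Schwarz inequality gives
\[
|w(s)|\le\int_s^\infty|w'|\,dt\le C\|w\|\Big(\int_s^\infty\sinh^{1-N}t\,dt\Big)^{1/2}\le C\|w\|e^{-(N-1)s/2}.
\]
As $q>2$, dominated convergence then shows that
\begin{equation}\label{tail}
z_n\deb0\text{ in }H_r\quad\Longrightarrow\quad z_n\to0\text{ in }L^q(\Bn\setminus B(0,1)).
\end{equation}

\medskip\noindent{\bf Proof of Theorem \ref{K}.}
Let $u_n\deb u$ be a radial PS sequence. As in Step 2 above, $u_n-u$ is a PS sequence. It tends to zero in $L^q$ by \eqref{tail} and Rellich's theorem, hence in $H$ by \eqref{energy}. So $I_\la|_{H_r}$ satisfies the Palais--Smale condition. It is also even, zero at $0$, bounded below by a positive constant on a small sphere, and tends to $-\infty$ on every finite-dimensional subspace. By the symmetric mountain pass theorem \cite[Theorem 9.12]{R}, such a $C^1$ functional on an infinite-dimensional Banach space has an unbounded sequence of critical values. At a critical point, $I_\la(u_k)=\kappa\|u_k\|^2$. \qed

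\medskip\noindent{\bf Proof of Theorem \ref{CP}.}
Here $q=2^*$ and $\tilde\la>0$. Let $S$ be the best Euclidean Sobolev constant, and set
\[
Q(w)=\frac{\|w\|^2}{|w|_q^2},\qquad \sigma=\inf_{H_r\setminus\{0\}}Q>0 .
\]

\noindent{\it Step 1. If $w_n\deb w$ in $H_r$, $|w_n|_q=1$ and $\|w_n\|^2\to\ell<S$, then $w\ne0$ and $Q(w)\le\ell$.}

\medskip
Let $z_n=w_n-w$. Take $\chi\in C_c^\infty(\Bn)$ with $0\le\chi\le1$ and $\chi=1$ on $B(0,1)$. Since $z_n\to0$ in $L^2_{\rm loc}$, the scalar product of $\chi z_n$ and $(1-\chi)z_n$ equals $\int\chi(1-\chi)|\nab z_n|^2d\mu+o(1)$. With \eqref{conf} and \eqref{tail}, this gives
\[
\|z_n\|^2\ge\|\chi z_n\|^2+o(1)\ge S|\chi z_n|_q^2+o(1)=S|z_n|_q^2+o(1).
\]
Put $\theta=|w|_q^q$. By \eqref{dct} and Lemma \ref{split}, $|z_n|_q^q\to1-\theta$ along a subsequence. Hence $\ell\ge\|w\|^2+S(1-\theta)^{2/q}$. As $\ell<S$, we get $w\ne0$ and
\[
\|w\|^2\le\ell\big(1-(1-\theta)^{2/q}\big)\le\ell\,\theta^{2/q}.
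\]

\noindent{\it Step 2. The first solution.}
Let $W=c_N(1+|y|^2)^{-\frac{N-2}2}$ be the Aubin--Talenti function, normalised so that $\int|\na W|^2=\int W^q=S^{N/2}$. For small $\delta>0$, let $k=O(\delta^{N-2})$ be its value on $|y|=1/\delta$. Define $h_\delta\in H_r$ by
\[
D_{\delta^2}h_\delta=(W-k)^+ .
\]
It is supported in $|x|\le\delta$, and $|h_\delta|_2^2\ge c\delta^4$. Using \eqref{conf}, the inequality $((W-k)^+)^q\ge W^q-qkW^{q-1}$ and $W^{q-1}\in L^1$, we find
\[
\|h_\delta\|^2\le S^{N/2}-c\tilde\la\delta^4,\qquad |h_\delta|_q^q\ge S^{N/2}-C\delta^{N-2}.
\]
Since $N-2>4$, it follows that $Q(h_\delta)\le S-c'\delta^4$ for small $\delta$, with $c'>0$. In particular $\sigma<S$. By Step 1, $\sigma$ is attained by some $u_0\ge0$, and after multiplication by a constant $u_0$ solves \eqref{problem}. By elliptic regularity \cite{BK}, $u_0$ is of class $C^1$.

\medskip\noindent{\it Step 3. A sign changing minimiser.}
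For $v\in H_r$ with $v^\pm\ne0$, let
\[
F(v)=Q(v^+)^{N/2}+Q(v^-)^{N/2},\qquad\beta=\inf F .
\]
Take a smooth radial $\eta$ with $0\le\eta\le1$, $\eta=0$ on $|x|\le1$ and $\eta=1$ on $|x|\ge2$. The function $g_\delta=\eta(\cdot/\delta)u_0$ vanishes on the support of $h_\delta$, and $Q(g_\delta)=\sigma+O(\delta^{N-2})$. Using $N-2>4$ again, we get for small $\delta$
\[
\beta\le F(h_\delta-g_\delta)<S^{N/2}+\sigma^{N/2}.
\]
Take a minimising sequence $v_n$ with $|v_n^\pm|_q=1$. We may assume that $v_n\to u$ weakly and a.e., so that $v_n^\pm\deb u^\pm$, and that $\|v_n^\pm\|^2\to\ell_\pm$. Since $\ell_\pm\ge\sigma$ and $\ell_+^{N/2}+\ell_-^{N/2}=\beta$, both limits are less than $S$. By Step 1, $u^\pm\ne0$ and $F(u)=\beta$.

Multiplying $u^+$ and $u^-$ by positive constants, we may assume that $u$ belongs to
\[
\mathcal N=\big\{v\in H_r:\ \|v^+\|^2=|v^+|_q^q>0,\ \ \|v^-\|^2=|v^-|_q^q>0\big\}.
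\]
On $\mathcal N$ we have $I_\la=F/N$. So $u$ minimises $I_\la$ on $\mathcal N$.

\medskip\noindent{\it Step 4. The minimiser is a solution.}
If not, there is $\varphi\in H_r$ with $I_\la'(u)[\varphi]<-1$. Choose $a\in(0,1)$ so small that every $v=su^+-tu^-+\gamma\varphi$ with $(s,t)\in K=[1-a,1+a]^2$ and $0\le\gamma\le a$ satisfies $v^\pm\ne0$ and $I_\la'(v)[\varphi]\le-1$. Put
\[
\gamma(s,t)=a-\max(|s-1|,|t-1|),\qquad v_{s,t}=su^+-tu^-+\gamma(s,t)\varphi .
\]
The function $I_\la(su^+)+I_\la(tu^-)$ has its only maximum on $K$ at $(1,1)$, where $\gamma>0$. Therefore
\[
I_\la(v_{s,t})\le I_\la(su^+)+I_\la(tu^-)-\gamma(s,t)<I_\la(u)\quad\text{on }K .
\]
On $\partial K$, the two continuous functions $\|v_{s,t}^\pm\|^2-|v_{s,t}^\pm|_q^q$ equal $(s^2-s^q)\|u^+\|^2$ and $(t^2-t^q)\|u^-\|^2$. Thus the first has opposite signs on the sides $s=1\pm a$, and the second on the sides $t=1\pm a$. By the Poincar\'e--Miranda theorem they have a common zero in $K$. There $v_{s,t}\in\mathcal N$, which contradicts the minimality of $u$. \qed

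\begin{thebibliography}{99}

\bibitem{BCLS} D. Bakry, T. Coulhon, M. Ledoux, L. Saloff-Coste, Sobolev inequalities in disguise, Indiana Univ. Math. J. 44 (1995), 1033--1074.

\bibitem{BGGS} M. Bhakta, D. Ganguly, D. Gupta, A. K. Sahoo, Global compactness result and multiplicity of solutions for a class of critical exponent problem in the hyperbolic space, arXiv:2308.06710.

\bibitem{BGKM} M. Bhakta, D. Ganguly, D. Karmakar, S. Mazumdar, Sharp quantitative stability of Struwe's decomposition of the Poincar\'e--Sobolev inequalities on the hyperbolic space: Part I, arXiv:2211.14618.

\bibitem{BS} M. Bhakta, K. Sandeep, Poincar\'e--Sobolev equations in the hyperbolic space, Calc. Var. Partial Differential Equations 44 (2012), 247--269; arXiv:1103.4779.

\bibitem{BK} H. Brezis, T. Kato, Remarks on the Schr\"odinger operator with singular complex potentials, J. Math. Pures Appl. 58 (1979), 137--151.

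\bibitem{BL} H. Brezis, E. Lieb, A relation between pointwise convergence of functions and convergence of functionals, Proc. Amer. Math. Soc. 88 (1983), 486--490.

\bibitem{BN} H. Brezis, L. Nirenberg, Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents, Comm. Pure Appl. Math. 36 (1983), 437--477.

\bibitem{CSS} G. Cerami, S. Solimini, M. Struwe, Some existence results for superlinear elliptic boundary value problems involving critical exponents, J. Funct. Anal. 69 (1986), 289--306.

\bibitem{GS} D. Ganguly, K. Sandeep, Sign changing solutions of the Brezis--Nirenberg problem in the hyperbolic space, arXiv:1209.5674.

\bibitem{G} P. G\'erard, Description du d\'efaut de compacit\'e de l'injection de Sobolev, ESAIM Control Optim. Calc. Var. 3 (1998), 213--233.

\bibitem{GMO} P. G\'erard, Y. Meyer, F. Oru, In\'egalit\'es de Sobolev pr\'ecis\'ees, S\'eminaire sur les \'Equations aux D\'eriv\'ees Partielles 1996--1997, \'Ecole Polytechnique.

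\bibitem{Le} M. Ledoux, On improved Sobolev embedding theorems, Math. Res. Lett. 10 (2003), 659--669.

\bibitem{LW} J. Li, Z. Wang, Two-channel global compactness and existence for critical GJMS equations on hyperbolic space, arXiv:2411.14719.

\bibitem{Li} E. Lieb, On the lowest eigenvalue of the Laplacian for the intersection of two domains, Invent. Math. 74 (1983), 441--448.

\bibitem{LWW} J.-Q. Liu, Y.-Q. Wang, Z.-Q. Wang, Solutions for quasilinear Schr\"odinger equations via the Nehari method, Comm. Partial Differential Equations 29 (2004), 879--901.

\bibitem{MS} G. Mancini, K. Sandeep, On a semilinear elliptic equation in $\mathbb H^n$, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 7 (2008), 635--671.

\bibitem{PP1} G. Palatucci, A. Pisante, Improved Sobolev embeddings, profile decomposition, and concentration-compactness for fractional Sobolev spaces, Calc. Var. Partial Differential Equations 50 (2014), 799--829.

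\bibitem{PP2} G. Palatucci, A. Pisante, A global compactness type result for Palais--Smale sequences in fractional Sobolev spaces, Nonlinear Anal. 117 (2015), 1--7.

\bibitem{R} P. Rabinowitz, Minimax Methods in Critical Point Theory with Applications to Differential Equations, CBMS Regional Conference Series 65, Amer. Math. Soc., 1986.

\bibitem{ST} K. Sandeep, C. Tintarev, Profile decomposition of Struwe--Solimini for manifolds with bounded geometry, arXiv:1901.10427.

\bibitem{SkT} L. Skrzypczak, C. Tintarev, Defect of compactness for Sobolev spaces on manifolds with bounded geometry, arXiv:1804.07950.

\bibitem{St} M. Struwe, A global compactness result for elliptic boundary value problems involving limiting nonlinearities, Math. Z. 187 (1984), 511--517.

\bibitem{WYY} J. Wei, Z. Yan, Z. Yang, Sharp stability for mixed bubbles on hyperbolic space, arXiv:2610.15920.

\end{thebibliography}
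\end{document}
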